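\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\title{Isomorphisms of monomial digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
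The monomial digraph $D(q;m,n)$ has vertex set $\F_q^2$ and an arc from $(x,y)$ to $(x',y')$ whenever $y+y'=x^mx'^n$. In this paper, we solve the isomorphism problem for these digraphs over every finite field and count the isomorphism classes. Kodess and Lazebnik conjectured that two monomial digraphs are isomorphic only if their pairs of exponents differ by a unit factor modulo $q-1$. We prove the conjecture for all primes $q$, and for all $q$ when $\gcd(m,n,q-1)=1$. In general it is false: it fails exactly when $q=Q^\ell$ for a prime $\ell$ with $Q\equiv1\pmod\ell$, where $Q\equiv 1\pmod 4$ if $\ell=2$. The correct criterion replaces the modulus $q-1$ by an explicit divisor. We also show that no finite list of subdigraph counts decides isomorphism, which answers a question in a survey of Lazebnik and Wang. Our proof adapts the Sylow subgroup method that G\"olo\u{g}lu and K\"olsch used for almost perfect nonlinear functions.
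\end{abstract}

\section{Introduction}

Graphs defined by equations over finite fields are a main source of constructions in extremal graph theory, and they are closely tied to finite geometries and permutation polynomials (see the survey \cite{LW}). The simplest directed examples are the monomial digraphs $D(q;m,n)$, whose connectivity and diameter were studied in \cite{Kodess,KLconn,KLSS}. Two basic questions about this family are to decide which members are isomorphic and to find the number of isomorphism classes.

The substitution $x\mapsto x^k$ shows that $D(q;m,n)\cong D(q;m',n')$ if
\begin{equation}\label{eq:conj}
m'\equiv km,\quad n'\equiv kn \pmod{q-1}\qquad\text{for some $k$ coprime to $q-1$.}
\end{equation}
Kodess \cite{Kodess} and Kodess and Lazebnik \cite{KLiso} conjectured that \eqref{eq:conj} is also necessary. For the bipartite analogues of these digraphs, the isomorphism problem was solved by Dmytrenko, Lazebnik and Viglione \cite{DLV} by counting subgraphs. For the digraphs, several necessary conditions and several sufficient conditions are given in \cite{KLiso}. An attempt to carry over the counting method is described in \cite{CDKL}, where the problem is left open even for prime $q$. The 2025 survey of Lazebnik and Wang lists the conjecture as open and asks whether finitely many subdigraph counts could decide isomorphism \cite[Section 4.11, Conjecture 4 and Problem 6]{LW}.

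We will begin by constructing isomorphisms that do not come from \eqref{eq:conj} (Theorem~\ref{thm:new}). The smallest is $D(25;3,6)\cong D(25;3,18)$. We then prove that they account for all the failures of the conjecture. More precisely, $D(q;m,n)\cong D(q;m',n')$ if and only if
\[
\gcd(m,q-1)=\gcd(m',q-1),\qquad \gcd(n,q-1)=\gcd(n',q-1),
\]
and \eqref{eq:conj} holds modulo $(q-1)/t$, where $t$ is the integer defined in Notation~\ref{not:main} (Theorem~\ref{thm:main}). From this we obtain the number of isomorphism classes (Corollary~\ref{cor:count}) and the exact set of $q$ for which the conjecture is true (Corollary~\ref{cor:conj}). This set contains all primes. The question on subdigraph counts has a negative answer (Theorem~\ref{thm:counts}).

The key idea is taken from the work of G\"olo\u{g}lu and K\"olsch \cite{GK} on biprojective APN functions, which builds on Yoshiara \cite{Yoshiara} and Dempwolff \cite{Dempwolff}. Suppose that two objects each admit a known cyclic group of field multiplications. By Sylow's theorem, an equivalence between them can be adjusted to respect a Sylow subgroup of that cyclic group, and this forces it to be semilinear. In \cite{GK} the prime is a Zsigmondy prime, and a centralizer computation shows that the subgroup is a Sylow subgroup of the full automorphism group. Our cyclic group can be small, and we have no such control. We instead restrict a Sylow subgroup to one of its shortest orbits (Theorem~\ref{thm:sylow}). This needs no centralizer condition, but it gives semilinearity only on a subfield, and the integer $t$ measures what is lost. Comparing regular subgroups of an automorphism group is also the basis of Babai's approach to Cayley isomorphism problems \cite{Babai}.

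A second difference from \cite{GK} is that a digraph isomorphism is an arbitrary permutation of the vertices. We therefore have to extract linear maps from it first (Theorem~\ref{thm:linear}).

Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:new} we construct the new isomorphisms, and in Section~\ref{sec:tech} we develop the technique for the converse. The classification and enumeration follow in Section~\ref{sec:class}, and subdigraph counts are treated in Section~\ref{sec:counts}. Two technical lemmas are proved in Appendices~\ref{app:sum} and~\ref{app:lines}.

\section{Preliminaries}\label{sec:pre}

Let $q$ be a power of a prime $p$ and let $1\le m,n\le q-1$. The \textbf{monomial digraph} $D(q;m,n)$ has vertex set $\F_q^2$, and
\[
(x,y)\to(x',y')\quad\text{if and only if}\quad y+y'=x^mx'^n .
\]
Loops are allowed. Reversing all arcs gives $D(q;n,m)$, so the two exponents play symmetric roles.

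For $j\mid q-1$, we write $\mu_j$ for the subgroup of $\F_q^\times$ of order $j$. Every element of the field $\F_p(\mu_j)$ is a sum of elements of $\mu_j$. For a prime $\ell$, we write $j_\ell$ for the largest power of $\ell$ dividing $j$. If $G$ is a cyclic group, then $G_\ell$ is its Sylow $\ell$-subgroup and $G^j$ is its subgroup of $j$-th powers.

\begin{notation}\label{not:main}
To $D=D(q;m,n)$ we attach the following data.
\begin{itemize}
\item $u=(q-1)/\gcd(m,q-1)$ and $w=(q-1)/\gcd(n,q-1)$.
\item $r=\gcd(u,w)$ and $N=\lcm(u,w)$. Thus $\mu_u\cap\mu_w=\mu_r$ and $\mu_u\mu_w=\mu_N$.
\item $S=\{(x^m,x^n):x\in\F_q^\times\}$, a cyclic subgroup of $\mu_u\times\mu_w$ of order $N$.
\item $\K_1=\F_p(\mu_u)$, $\K_2=\F_p(\mu_w)$, $\K_0=\K_1\cap\K_2$ and $\K=\K_1\K_2=\F_p(\mu_N)$.
\item $\E$ is the field generated over $\K_0$ by the groups $\mu_\rho$ for all primes $\rho\mid N$.
\item $t=N/\gcd(N,|\E|-1)$.
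\end{itemize}
We call $(u,w)$ the \textbf{type} and $S$ the \textbf{group} of $D$. Throughout, $D'=D(q;m',n')$ is a second monomial digraph, with group $S'$.
\end{notation}

For fixed $q$, everything in this list except $S$ depends only on the type. The groups of type $(u,w)$ are exactly the cyclic subgroups of $\mu_u\times\mu_w$ that project onto both factors.

\begin{lemma}\label{lem:groups}
Fix a type $(u,w)$ and a divisor $j$ of $N$, and let $D,D'$ have this type.
\begin{enumerate}[(a)]
\item $S^j=S'^j$ if and only if $m'\equiv km$ and $n'\equiv kn\pmod{(q-1)/j}$ for some $k$ coprime to $q-1$. In particular, \eqref{eq:conj} says that $S=S'$.
\item The groups of type $(u,w)$ can be labelled $S[c]$, $c\in(\Z/r\Z)^\times$, in such a way that $S[c]^j=S[c']^j$ if and only if $c\equiv c'\pmod{r/\gcd(r,j)}$.
\item If $S_\ell\ne S'_\ell$ for a prime $\ell$, then $r_\ell>2$.
\end{enumerate}
\end{lemma}

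\begin{proof}
We use that a unit modulo a divisor of an integer lifts to a unit modulo that integer. If $g$ generates $\F_q^\times$, then $(g^{jm},g^{jn})$ generates $S^j$. This gives (a).

For (b), fix generators $\xi$ of $\mu_u$ and $\eta$ of $\mu_w$. The groups of type $(u,w)$ are the groups $\langle(\xi,\eta^c)\rangle$ with $c$ coprime to $w$. Such a group is contained in
\[
S[c]=\{(\xi^i,\eta^{i'}): i'\equiv ci \pmod r\},
\]
and equals it because both have order $uw/r=N$. A cyclic group has at most one subgroup of each order. So $S[c]^j=S[c']^j$ if and only if $(\xi^j,\eta^{cj})\in S[c']$, that is, $cj\equiv c'j\pmod r$.

Part (c) is the case $j=N/N_\ell$ of (b).
\end{proof}

The first part of the next lemma is known \cite{KLiso}. We call $\{0\}\times\F_q$ the \textbf{axis}.

\begin{lemma}\label{lem:axis}
Let $\Phi\colon D\to D'$ be an isomorphism. Then $D$ and $D'$ have the same type. If $S\ne S'$, then $\Phi$ maps the axis onto the axis.
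\end{lemma}

\begin{proof}
The out- and in-neighbourhoods of $(x,y)$ are
\[
\{(x',x^mx'^n-y):x'\in\F_q\}\quad\text{and}\quad\{(x',x'^mx^n-y):x'\in\F_q\}.
\]
Taking $x'=0,1$, we see that the first determines, and is determined by, the pair $(x^m,y)$. The same holds for the second and $(x^n,y)$. So there are $q(u+1)$ distinct out-neighbourhoods and $q(w+1)$ distinct in-neighbourhoods, and the type is an invariant.

The two neighbourhoods of $(x,y)$ coincide if and only if $x=0$ or $m=n$. Hence $m=n$ if and only if $m'=n'$, and in that case $S=S'$ is the diagonal of $\mu_u\times\mu_u$. Otherwise, in both digraphs the axis is the set of vertices whose two neighbourhoods coincide.
\end{proof}

Finally, we recall two standard facts. The first holds because the residues congruent to $1$ modulo $\ell$ form an $\ell$-group modulo any power of $\ell$. The second is the lifting-the-exponent lemma.

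\begin{lemma}\label{lem:degrees}
Let $\ell$ be a prime and let $Q\equiv1\pmod\ell$ be a prime power.
\begin{enumerate}[(a)]
\item A root of unity of $\ell$-power order has $\ell$-power degree over $\F_Q$.
\item If $(Q-1)_\ell>2$, then $(Q^i-1)_\ell=(Q-1)_\ell\cdot i_\ell$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\section{The new isomorphisms}\label{sec:new}

We start with a counterexample to the conjecture that can be checked by hand.

\begin{example}\label{ex:25}
Write $\F_{25}=\F_5(\vartheta)$ with $\vartheta^2=2$. Let $L(a+b\vartheta)=a+2b\vartheta$ for $a,b\in\F_5$. Put $\pi(x)=x$ if $x$ is a square and $\pi(x)=3x$ otherwise. Since $3$ is a square in $\F_{25}$, the map $\pi$ is a permutation.

For a nonzero square $x$ we have $x^{12}=1$ and $x^3\in\F_5$. For a non-square $x$ we have $x^{12}=-1$ and $x^3\in\vartheta\F_5$. As $3^3=2$ and $3^{18}=-1$, it follows that
\[
\pi(x)^3=L(x^3)\quad\text{and}\quad\pi(x)^{18}=x^6\qquad\text{for all }x\in\F_{25}.
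\]
Sixth powers lie in $\F_5$ and $L$ is $\F_5$-linear, so
\[
y+y'=x^3x'^6\iff L(y)+L(y')=\pi(x)^3\pi(x')^{18}.
\]
Thus $D(25;3,6)\cong D(25;3,18)$. However, $3k\equiv3\pmod{24}$ implies $6k\equiv6\pmod{24}$, so \eqref{eq:conj} does not hold.
\end{example}

The mechanism behind this example is the following.

\begin{lemma}\label{lem:construct}
Let $D,D'$ have the same type. If $L$ is a $\K_2$-linear permutation of $\F_q$ with $(L(a),b)\in S'$ for all $(a,b)\in S$, then $D\cong D'$.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(L(a),b)$ is a bijection $S\to S'$. The maps $x\mapsto(x^m,x^n)$ and $x\mapsto(x^{m'},x^{n'})$ from $\F_q^\times$ onto $S$ and $S'$ both have fibres of size $(q-1)/N$. So there is a permutation $\pi$ of $\F_q$, fixing $0$, with $\pi(x)^{m'}=L(x^m)$ and $\pi(x)^{n'}=x^n$. Since $x'^n\in\K_2$, we get $L(x^mx'^n)=\pi(x)^{m'}\pi(x')^{n'}$. Hence $(x,y)\mapsto(\pi(x),L(y))$ is an isomorphism.
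\end{proof}

\begin{theorem}\label{thm:new}
If $D$ and $D'$ have the same type and $S^t=S'^t$, then $D\cong D'$.
\end{theorem}

\begin{proof}
If $S=S'$, take $L$ to be the identity in Lemma~\ref{lem:construct}. In general, replacing one Sylow subgroup of $S$ by the corresponding one of $S'$ changes neither the type nor $S^t$. We may therefore assume that $S_\ell\neq S'_\ell$ for exactly one prime $\ell$. By symmetry, we may also assume $u_\ell\ge w_\ell$.

Put $j=t_\ell$. Then $S^j=S'^j$, so $j>1$, and the definition of $t$ gives $(|\E|-1)_\ell=u_\ell/j$. Since $\mu_r\subseteq\E$, this number is a multiple of $w_\ell=r_\ell$, which exceeds $2$ by Lemma~\ref{lem:groups}(c).

Let $\M=\E(\mu_{N/j})$. As $w$ divides $N/j$, we have $\K_2\subseteq\M$. The field $\M$ arises from $\E$ by adjoining roots of unity of $\rho$-power order for primes $\rho\mid N$ other than $\ell$, and $\mu_\rho\subseteq\E$ for these primes. By Lemma~\ref{lem:degrees}(a), $\ell$ does not divide $[\M:\E]$. By Lemma~\ref{lem:degrees}(b), $(|\M|-1)_\ell=u_\ell/j$, and an element of order $u_\ell$ has degree exactly $j$ over $\M$.

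Write $S_\ell=\langle(\zeta,\eta)\rangle$, where $\zeta$ has order $u_\ell$ and $\eta$ has order $w_\ell>1$. Any element of $S'_\ell$ with second coordinate $\eta$ generates $S'_\ell$. So $S'_\ell=\langle(\zeta^k,\eta)\rangle$ with $\ell\nmid k$. Both $(\zeta^i)_{0\le i<j}$ and $(\zeta^{ki})_{0\le i<j}$ are linearly independent over $\M$. Hence there is an $\M$-linear permutation $L$ of $\F_q$ with
\[
L(\zeta^i)=\zeta^{ki}\qquad(0\le i<j).
\]
Every $(a,b)\in S$ can be written as $(\zeta,\eta)^is$ with $0\le i<j$ and $s\in S^j=S'^j$. Both coordinates of $s$ lie in $\M$, so $(L(a),b)=(\zeta^k,\eta)^is\in S'$. Now Lemma~\ref{lem:construct} applies.
\end{proof}

\begin{remark}
Linear maps that permute a group of roots of unity without being semilinear over the field it generates have been studied in the theory of non-standard linear recurring sequence subgroups \cite{BN,Hollmann}. The maps $L$ above are of a simple kind known from that theory. We will not need any classification of such maps.
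\end{remark}

\section{A technique to determine isomorphism}\label{sec:tech}

We now turn to the converse of Theorem~\ref{thm:new}. The Sylow argument will be applied to the following notion of equivalence.

\begin{definition}
Let $S,S'$ have the same type. A \textbf{linear equivalence} from $S$ to $S'$ is a pair $L=(L_1,L_2)$, where $L_i$ is a $\K_0$-linear permutation of $\K_i$, that maps $S\subseteq\K_1\times\K_2$ onto $S'$. The linear equivalences from $S$ to itself form a group $\Aut_{\mathrm L}(S)$.
\end{definition}

Note that $L$ is not required to respect the multiplication of $S$.

\subsection{Reduction to linear equivalence}

We need two lemmas, whose proofs are given in Appendices~\ref{app:sum} and~\ref{app:lines}.

\begin{lemma}\label{lem:sum}
Let $r>1$, let $\Bbbk=\F_p(\mu_r)$, and let $\omega\colon\mu_r\to\C^\times$ be an injective character. If $G\colon\Bbbk\to\C$ satisfies $\sum_{\lambda\in\mu_r}\omega(\lambda)G(x+\lambda)=0$ for all $x\in\Bbbk$, then $G$ is constant.
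\end{lemma}

\begin{lemma}\label{lem:lines}
Let $\K=\F_p(\mu_N)$, and let $\Bbbk$ be a subfield of $\K$ with $\Bbbk\cap\mu_N\ne\{1\}$. Let $f$ be a permutation of $\K$ such that for all $z\in\K$ and $c\in\mu_N$ there is $c'\in\mu_N$ with
\begin{equation}\label{eq:lines}
f(z+xc)=f(z)+xc'\qquad\text{for all }x\in\Bbbk. \tag{A}
\end{equation}
If $f(0)=0$, then $f$ is additive.
\end{lemma}

\begin{theorem}\label{thm:linear}
If $D\cong D'$, then there is a linear equivalence from $S$ to $S'$.
\end{theorem}

\begin{proof}
Let $\Phi\colon D\to D'$ be an isomorphism. The types agree by Lemma~\ref{lem:axis}. We may assume $S\ne S'$, so that $r\ge3$ by Lemma~\ref{lem:groups}(c). Put $\Bbbk=\F_p(\mu_r)$. In this proof, $a,a'$ range over $\mu_u$, and $b,b'$ over $\mu_w$.

\medskip\noindent\underline{Step 1: The shape of $\Phi$.}
By Lemma~\ref{lem:axis}, $\Phi(0,y)=(0,f(y))$ for a permutation $f$ of $\F_q$. The only out-neighbour of $(x,y)$ on the axis is $(0,-y)$. It follows that $f(-y)=-f(y)$, and that the second coordinate of $\Phi(x,y)$ is $f(y)$. If $p$ is odd, then $f(0)=0$. If $p=2$, translations in the second coordinate are automorphisms of $D'$, so we may again assume $f(0)=0$.

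For $x\neq0$, write $\Phi(x,y)=(\pi_y(x),f(y))$. Since $\Phi$ preserves equality of out-neighbourhoods and of in-neighbourhoods, there are permutations $\alpha_y$ of $\mu_u$ and $\beta_y$ of $\mu_w$ with
\[
\pi_y(x)^{m'}=\alpha_y(x^m),\qquad \pi_y(x)^{n'}=\beta_y(x^n).
\]
In particular, $(\alpha_y,\beta_y)$ maps $S$ onto $S'$. As $\Phi$ preserves arcs,
\begin{equation}\label{eq:arc}
f(y)+f(y')=\alpha_y(a)\beta_{y'}(b)\qquad\text{whenever }y+y'=ab.
\end{equation}
Taking $y=-z$, and then $y'=-z$, we obtain
\begin{equation}\label{eq:diff}
f(z+ab)-f(z)=\alpha_{-z}(a)\beta_{z+ab}(b)=\alpha_{z+ab}(a)\beta_{-z}(b).
\end{equation}
These differences lie in $\mu_N$, so $f(\K)=\K$. From now on, $y,y',z$ lie in $\K$.

\medskip\noindent\underline{Step 2: The action of $\mu_r$.}
Fix $\lambda\in\mu_r$ and put $A(a,y)=\alpha_y(a\lambda)/\alpha_y(a)$. Applying \eqref{eq:arc} to both factorizations $ab=(a\lambda)(b/\lambda)$ gives
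\begin{equation}\label{eq:ratio}
A(a,y)=\beta_{y'}(b)/\beta_{y'}(b/\lambda)\qquad\text{whenever }y+y'=ab.
\end{equation}
The right-hand side depends only on $b$ and $y'$, so $A(a,y)=A(a',y+(a'-a)b)$. Using this twice, we get
\[
A(a,y)=A\bigl(a,\,y+(a'-a)(b-b')\bigr).
\]
For fixed $a$, the additive group generated by the elements $a'-a$ contains all differences of elements of $\mu_u$. It is thus a nonzero ideal of $\K_1$, so it equals $\K_1$. Likewise, the elements $b-b'$ generate $\K_2$, and the products $(a'-a)(b-b')$ generate $\K$. Hence $A(a,y)$ does not depend on $y$, and then it does not depend on $a$ either. Call its value $\theta(\lambda)$. With \eqref{eq:ratio}, we have
\begin{equation}\label{eq:theta}
\alpha_y(a\lambda)=\theta(\lambda)\alpha_y(a),\qquad\beta_y(b\lambda)=\theta(\lambda)\beta_y(b).
\end{equation}
So $\theta$ is an injective homomorphism $\mu_r\to\mu_u\cap\mu_w$, that is, an automorphism of $\mu_r$.

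\medskip\noindent\underline{Step 3: Constancy along lines.}
For $\lambda\in\mu_r$, let $\Delta(\lambda)=f(z+ab\lambda)-f(z)$. By \eqref{eq:diff} and \eqref{eq:theta},
\[
\Delta(\lambda)=\alpha_{-z}(a)\cdot\theta(\lambda)\beta_{z+ab\lambda}(b)
=\theta(\lambda)\alpha_{z+ab\lambda}(a)\cdot\beta_{-z}(b).
\]
The first expression shows that $\Delta(\lambda)/\Delta(1)\in\mu_w$, and the second that $\Delta(\lambda)/\Delta(1)\in\mu_u$. Since $f$ is injective, $\Delta(\lambda)$ runs through a full coset of $\mu_r$.

Let $\chi\colon\F_q^\times\to\C^\times$ be an injective character. Then $\sum_\lambda\chi(\Delta(\lambda))=0$, and so
\[
\sum_{\lambda\in\mu_r}\chi(\theta(\lambda))\,\chi(\beta_{z+ab\lambda}(b))=0
\]
for all $z\in\K$. By Lemma~\ref{lem:sum} with $\omega=\chi\circ\theta$, the function $x\mapsto\chi(\beta_{z+abx}(b))$ is constant on $\Bbbk$. The second expression for $\Delta$ gives the same conclusion for $\alpha$. Thus
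\begin{equation}\label{eq:const}
\alpha_{z+abx}(a)=\alpha_z(a),\qquad\beta_{z+abx}(b)=\beta_z(b)\qquad(z\in\K,\ x\in\Bbbk).
\end{equation}

\medskip\noindent\underline{Step 4: Additivity.}
Put $c'=\alpha_{-z}(a)\beta_z(b)\in\mu_N$, and let $\Theta(x)=(f(z+abx)-f(z))/c'$ for $x\in\Bbbk$. Then $\Theta(0)=0$, and \eqref{eq:diff}, \eqref{eq:theta} and \eqref{eq:const} give
\[
\Theta(x+\lambda)=\Theta(x)+\theta(\lambda)\qquad(\lambda\in\mu_r).
\]
Hence $\Theta(\sum_i\lambda_i)=\sum_i\theta(\lambda_i)$ for any $\lambda_i\in\mu_r$. This shows that $\Theta$ does not depend on $z,a,b$, and that it is a field automorphism of $\Bbbk$. Extend it to an automorphism of $\K$. Then $\Theta^{-1}\circ f$ satisfies \eqref{eq:lines} on $\K$. By Lemma~\ref{lem:lines}, $f$ is additive on $\K$.

\medskip\noindent\underline{Step 5: The linear equivalence.}
By \eqref{eq:diff} and \eqref{eq:const}, $f(ab)=\alpha_0(a)\beta_0(b)$. The additive permutation $\sigma=f/f(1)$ of $\K$ therefore satisfies
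\[
\sigma(a)=\frac{\alpha_0(a)}{\alpha_0(1)},\qquad\sigma(b)=\frac{\beta_0(b)}{\beta_0(1)},\qquad\sigma(ab)=\sigma(a)\sigma(b).
\]
Since $(\alpha_0(1),\beta_0(1))\in S'$, the pair $(\sigma,\sigma)$ maps $S$ onto $S'$. By additivity, $\sigma(\K_i)=\K_i$ for $i=1,2$, and $\sigma(x_1x_2)=\sigma(x_1)\sigma(x_2)$ for all $x_1\in\K_1$, $x_2\in\K_2$. So $\sigma$ induces a field automorphism of $\K_0$, which we extend to an automorphism $\tau$ of $\K$. The restrictions $L_i$ of $\tau^{-1}\circ\sigma$ to $\K_i$ are $\K_0$-linear. As $\tau^{-1}$ is a power map, it preserves $S'$. Hence $(L_1,L_2)$ is a linear equivalence from $S$ to $S'$.
\end{proof}

\subsection{The Sylow argument}

For $s\in\K_1^\times\times\K_2^\times$, let $M_s$ denote componentwise multiplication by $s$ on $\K_1\times\K_2$. The cyclic group $Z=\{M_s:s\in S\}$ lies in $\Aut_{\mathrm L}(S)$ and acts regularly on $S$. As in \cite{GK}, we work with this subgroup and never determine the full group.

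\begin{theorem}\label{thm:sylow}
Let $S$ and $S'$ be linearly equivalent, and let $\rho$ be a prime that divides $u$ but not $w$. Then there is a linear equivalence $(L_1,L_2)$ from $S$ to $S'$ such that $L_2(1)=1$ and $L_1$ restricts to an element of $\Gal(\K_0(\mu_\rho)/\K_0)$.
\end{theorem}

\begin{proof}
Let $L$ be any linear equivalence from $S$ to $S'$. Then $Z'=\{L^{-1}M_{s'}L:s'\in S'\}$ is a second cyclic subgroup of $\Aut_{\mathrm L}(S)$ that is regular on $S$. Let $R$ be a Sylow $\rho$-subgroup of $\Aut_{\mathrm L}(S)$ containing $Z_\rho$. By Sylow's theorem, $\gamma^{-1}Z'_\rho\gamma\le R$ for some $\gamma\in\Aut_{\mathrm L}(S)$. Replacing $L$ by $L\gamma$, we may assume $Z'_\rho\le R$.

The length of each $R$-orbit on $S$ is a power of $\rho$ and is at least $|Z_\rho|=N_\rho$. The lengths sum to $N$, so some orbit $O$ has length exactly $N_\rho$. Both $Z_\rho$ and $Z'_\rho$ act regularly on $O$.

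The permutation group induced by $R$ on $O$ is a nontrivial $\rho$-group, so it has a central element of order $\rho$. A regular abelian group is its own centralizer in the symmetric group. This central element is therefore induced both by an element of $Z_\rho$ and by an element of $Z'_\rho$. In other words, there are $g\in S$ and $g'\in S'$ of order $\rho$ with
\[
L(gs)=g'L(s)\qquad\text{for all }s\in O.
\]

Fix $s\in O$ and set $(L_1,L_2)=M_{L(s)}^{-1}LM_s$. This is a linear equivalence from $S$ to $S'$ that maps $g^i$ to $g'^i$ for all $i$. Since $\rho\nmid w$, we have $g=(\zeta,1)$ and $g'=(\zeta',1)$ with $\zeta,\zeta'$ of order $\rho$. So $L_2(1)=1$, and $L_1(P(\zeta))=P(\zeta')$ for every $P\in\K_0[X]$. Hence $L_1$ induces a $\K_0$-automorphism of the field $\K_0(\mu_\rho)$.
\end{proof}

Different primes $\rho$ may require different equivalences. This does no harm, because we will compare $S$ and $S'$ one Sylow subgroup at a time.

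\section{Classification and enumeration}\label{sec:class}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power, let $1\le m,n,m',n'\le q-1$, and let $t$ be attached to $D(q;m,n)$ as in Notation~\ref{not:main}. Then $D(q;m,n)\cong D(q;m',n')$ if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $\gcd(m,q-1)=\gcd(m',q-1)$ and $\gcd(n,q-1)=\gcd(n',q-1)$;
\item $m'\equiv km$ and $n'\equiv kn\pmod{(q-1)/t}$ for some $k$ coprime to $q-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:groups}(a), the conditions say that the types agree and $S^t=S'^t$. They are sufficient by Theorem~\ref{thm:new}.

Conversely, let $D\cong D'$. The types agree by Lemma~\ref{lem:axis}, and $S,S'$ are linearly equivalent by Theorem~\ref{thm:linear}. Let $\ell$ be a prime and let $s=(a,b)$ generate $(S^t)_\ell$. Since $S$ and $S'$ are cyclic of the same order, it suffices to prove $s\in S'$.

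This is clear if $S_\ell=S'_\ell$, so by Lemma~\ref{lem:groups}(c) we may assume $\ell\mid r$. By symmetry, assume $u_\ell\ge w_\ell$. Then $b\in\mu_r\subseteq\K_0$. Also $a\in\E$, because $|S^t|=N/t$ divides $|\E|-1$.

\medskip\noindent\underline{Case $a\in\K_0$:}
After composing with some $M_{s'}$, $s'\in S'$, we have a linear equivalence $L$ that fixes $(1,1)$. By $\K_0$-linearity, $s=L(s)\in S'$.

\medskip\noindent\underline{Case $a\notin\K_0$:}
As $\mu_\ell\subseteq\K_0$, the degree of $a$ over $\K_0$ is a power of $\ell$ by Lemma~\ref{lem:degrees}(a). It divides $[\E:\K_0]$, which is the least common multiple of the degrees $[\K_0(\mu_\rho):\K_0]$ for primes $\rho\mid N$. Being a prime power, it divides one of these degrees. So $a\in\K_0(\mu_\rho)$ for some prime $\rho\mid N$.

If $\rho$ divided $w$, we would get $a\in\K_1\cap\K_2=\K_0$. Hence $\rho$ divides $u$ but not $w$. Let $L$ be given by Theorem~\ref{thm:sylow} and put $Q=|\K_0|$. For some $i$ we have
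\[
s^{Q^i}=(a^{Q^i},b)=L(s)\in S'.
\]
Since $Q$ is coprime to the order of $s$, this gives $s\in S'$.
\end{proof}

Together with Lemma~\ref{lem:groups}(b), the theorem gives the count. Here $\varphi$ is Euler's function.

\begin{corollary}\label{cor:count}
The number of isomorphism classes of monomial digraphs over $\F_q$ is
\[
\sum_{u\mid q-1}\ \sum_{w\mid q-1}\varphi\!\left(\frac{r}{\gcd(r,t)}\right),
\]
where $r$ and $t$ are attached to the type $(u,w)$ as in Notation~\ref{not:main}.
\end{corollary}

We call $q$ \textbf{exceptional} if $q=Q^\ell$ for a prime $\ell$ and an integer $Q$ with $(Q-1)_\ell>2$. This means $Q\equiv1\pmod\ell$ if $\ell$ is odd, and $Q\equiv1\pmod4$ if $\ell=2$.

\begin{corollary}\label{cor:conj}
\leavevmode
\begin{enumerate}[(a)]
\item The conjecture of Kodess and Lazebnik holds over $\F_q$ if and only if $q$ is not exceptional. In particular, it holds for every prime $q$.
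\item For every $q$, if $\gcd(m,n,q-1)=1$, then $D(q;m,n)\cong D(q;m',n')$ if and only if \eqref{eq:conj} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Suppose that $D\cong D'$ and $S_\ell\ne S'_\ell$ for some prime $\ell$. Then $r_\ell>2$, and $\ell\mid t$ because $S^t=S'^t$. So $\E$ contains $\mu_{r_\ell}$ but not $\mu_{N_\ell}$. By Lemma~\ref{lem:degrees}(a), $\ell$ divides $[\F_q:\E]$. Thus $q=Q^\ell$ with $\E\subseteq\F_Q$, and $q$ is exceptional.

Conversely, let $q=Q^\ell$ with $w=(Q-1)_\ell>2$. Then $u=\ell w$ divides $q-1$ by Lemma~\ref{lem:degrees}(b). For the type $(u,w)$ we have $\E=\K_2\subseteq\F_Q$, so $r=w$ and $t=\ell$. The $\varphi(w)$ groups of this type give only $\varphi(w/\ell)<\varphi(w)$ isomorphism classes.

(b) By (a), we may assume that $q=p^e$ is exceptional. Then $e\ge2$, and $p\equiv1\pmod4$ if $e=2$. We have $N=q-1$. If $q\ne64$, then by Zsigmondy's theorem \cite[Chapter IX, Theorem 8.3]{HB} there is a prime $\rho\mid q-1$ that divides no $p^i-1$ with $0<i<e$. Hence $\E=\F_q$. If $q=64$, then $\E$ contains $\mu_3$ and $\mu_7$, and again $\E=\F_q$. So $t=1$.
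\end{proof}

Table~\ref{tab:exc} lists the exceptional values $q<600$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $(m,n)$ & $(m',n')$ & \textbf{Conjectured count} & \textbf{Count}\\
\hline
$25$ & $(3,6)$ & $(3,18)$ & $110$ & $108$\\
$64$ & $(7,21)$ & $(7,42)$ & $153$ & $151$\\
$81$ & $(5,10)$ & $(5,50)$ & $322$ & $316$\\
$169$ & $(21,42)$ & $(21,126)$ & $990$ & $980$\\
$289$ & $(9,18)$ & $(9,162)$ & $1598$ & $1584$\\
$343$ & $(38,114)$ & $(38,228)$ & $1428$ & $1420$\\
\hline
\end{tabular}
\caption{An isomorphic pair violating \eqref{eq:conj}, and the number of isomorphism classes.}
\label{tab:exc}
\end{table}

\section{Subdigraph counts do not decide isomorphism}\label{sec:counts}

Problem 6 of \cite{LW} asks for finitely many digraphs $H_1,\dots,H_k$ such that two monomial digraphs are isomorphic if and only if they contain equally many copies of each $H_i$. No such list exists, even for prime fields.

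\begin{theorem}\label{thm:counts}
For every $h$ there are infinitely many primes $p$ for which two non-isomorphic monomial digraphs over $\F_p$ contain equally many copies of every digraph with at most $h$ vertices.
\end{theorem}

\begin{proof}
By M\"obius inversion over the partitions of the vertex set, it suffices to match the numbers of homomorphisms from every digraph $H$, loops allowed, with at most $h$ vertices.

Let $\ell>h^2$ be a prime and let $c\in\F_\ell^\times$. Consider all systems of equations of the form
\begin{equation}\label{eq:systems}
e_i+ce_j=e_{i'}+ce_{j'}
\end{equation}
in unknowns $e_1,\dots,e_h\in\F_\ell$. The minors of their matrices are polynomials in $c$ over $\F_\ell$, whose number and degrees are bounded in terms of $h$. Call $c$ \emph{generic} if it is not a root of any of these polynomials that is nonzero. Each system has the same rank for all generic $c$. Fix $\ell$ so large that there are at least two generic values.

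Let $p\equiv1\pmod\ell$ be a sufficiently large prime; there are infinitely many by Dirichlet's theorem. Put $d=(p-1)/\ell$ and $D_c=D(p;d,cd)$ for $1\le c<\ell$. These digraphs are pairwise non-isomorphic by Corollary~\ref{cor:conj}(a). We show that the number of homomorphisms $i\mapsto(x_i,y_i)$ from $H$ to $D_c$ is the same for all generic $c$.

Fix $\zeta\in\F_p$ of order $\ell$, and fix the set $I$ of vertices with $x_i\ne0$. Write $x_i^d=\zeta^{e_i}$ for $i\in I$. Each $e\in\F_\ell^I$ arises from $d^{|I|}$ choices of the $x_i$. For every arc $ij$ of $H$, the $y_i$ must satisfy
\[
y_i+y_j=\begin{cases}\zeta^{e_i+ce_j}&\text{if }i,j\in I,\\0&\text{otherwise.}\end{cases}
\]
The coefficient matrix depends only on $H$. So the number of solutions is either zero or a number that depends only on $H$ and $p$. Fix a basis of the rational left kernel of this matrix consisting of integer vectors $\nu$. For large $p$, the system is solvable if and only if $\zeta$ is a root of each of the polynomials
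\[
P_\nu=\sum_{\text{arcs }ij\text{ inside }I}\nu_{ij}X^{(e_i+ce_j)\bmod\ell}\in\Z[X].
\]

Each $P_\nu$ has degree less than $\ell$ and fewer than $\ell$ terms. If it is nonzero, it therefore has nonzero resultant with the irreducible polynomial $1+X+\dots+X^{\ell-1}$. Only finitely many polynomials $P_\nu$ occur for the given $h$ and $\ell$. So for large $p$ we have $P_\nu(\zeta)=0$ if and only if $P_\nu=0$.

Solvability thus depends only on how the arcs inside $I$ are partitioned by the value of $e_i+ce_j$. By inclusion--exclusion, the number of $e$ that give a prescribed partition is determined by the ranks of systems \eqref{eq:systems}. These ranks agree for all generic $c$.
\end{proof}

\appendix

\section{A non-vanishing character sum}\label{app:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $\varepsilon\in\C$ be a primitive $p$-th root of unity and let $\Tr\colon\Bbbk\to\F_p$ be the trace. Expand $G$ in the additive characters $x\mapsto\varepsilon^{\Tr(vx)}$, $v\in\Bbbk$. The hypothesis says that the coefficient at $v$ vanishes whenever
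\[
W(v)=\sum_{\lambda\in\mu_r}\omega(\lambda)\varepsilon^{\Tr(v\lambda)}
\]
is nonzero. So it suffices to show that $W(v)=0$ implies $v=0$.

For $0\le j<p$, let $W_j$ be the sum of $\omega(\lambda)$ over all $\lambda\in\mu_r$ with $\Tr(v\lambda)=j$. Then $W(v)=\sum_jW_j\varepsilon^j$. Since $p\nmid r$, the polynomial $1+X+\dots+X^{p-1}$ is irreducible over the $r$-th cyclotomic field. So $W(v)=0$ forces all $W_j$ to be equal. Their sum is $\sum_\lambda\omega(\lambda)=0$, so they all vanish. In particular, $\sum_jjW_j=0$.

Let $\lambda_0$ generate $\mu_r$. Then $\omega(\lambda_0)$ is a primitive $r$-th root of unity, and $\lambda_0^{-1}$ is a root of the $r$-th cyclotomic polynomial in $\Bbbk$. Hence there is a ring homomorphism $\Z[\omega(\lambda_0)]\to\Bbbk$ that sends each $\omega(\lambda)$ to $\lambda^{-1}$. Applying it to $\sum_jjW_j=0$ gives
\[
0=\sum_{\lambda\in\mu_r}\lambda^{-1}\Tr(v\lambda)=\sum_{0\le i<[\Bbbk:\F_p]}v^{p^i}\sum_{\lambda\in\mu_r}\lambda^{p^i-1}=rv.
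\]
In the last step we used that $r\nmid p^i-1$ for $0<i<[\Bbbk:\F_p]$. Thus $v=0$.
\end{proof}

\section{Permutations that are affine along lines}\label{app:lines}

Lemma~\ref{lem:lines} is a version of the fundamental theorem of affine geometry in which only some directions are available. Related results, under geometric conditions on the set of directions, are in \cite{CRV}. Here we use the irreducible action of $\mu_N$ and a second Sylow argument instead.

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Write $U=\mu_N$ and fix $\lambda\in\Bbbk\cap U$ with $\lambda\ne1$. In particular, $|\Bbbk|\ge3$. The permutations of $\K$ that satisfy \eqref{eq:lines} are closed under composition, so they form a group $\Gamma$. It contains the translations and the multiplications by elements of $U$. A block of $\Gamma$ containing $0$ is thus an additive subgroup invariant under $U$, hence an ideal of $\K$. So $\Gamma$ is primitive.

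For $g\in\Gamma$, $z\in\K$ and $c,\tilde c\in U$, the map $(x,y)\mapsto g(z+xc+y\tilde c)$ on $\Bbbk^2$ is affine in each variable. Therefore
\begin{equation}\label{eq:biaffine}
g(z+xc+y\tilde c)=g(z)+x\bigl(g(z+c)-g(z)\bigr)+y\bigl(g(z+\tilde c)-g(z)\bigr)+xy\,\delta
\end{equation}
for some $\delta\in\K$ that does not depend on $x$ and $y$.

The stabilizer $\Gamma_0$ of $0$ permutes $U$. Let $T$ be the kernel of this action. We first show that $T$ is trivial.

\medskip\noindent\underline{Step 1: $T$ is a $p$-group.}
Let $g\in T$ have order prime to $p$. Call $z\in\K$ \emph{good} if $g$ fixes $z$ and every point of $z+U$. The point $0$ is good. We will show that if $z$ is good and $c\in U$, then $z+c$ is good. Then every point is good, and $g=1$.

By \eqref{eq:biaffine}, $g$ fixes all the points $z+xc$, and there is a function $\delta\colon U\to\K$ with
\[
g(z+xc+\tilde c)=z+xc+\sigma_x(\tilde c),\qquad\text{where }\sigma_x(\tilde c)=\tilde c+x\delta(\tilde c).
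\]
By \eqref{eq:lines}, each $\sigma_x$ permutes $U$, and its order divides that of $g$. Fix $c_0\in U$ and put $e=\delta(c_0)$. We must prove $e=0$. For $x\in\Bbbk$, let
\[
c_x=\sigma_x(c_0)=c_0+xe=(1-x)c_0+xc_1\in U.
\]

The point $z$ is also good for $g^2$. So \eqref{eq:biaffine} for $g^2$ gives $\sigma_x^2(c_0)=c_0+xe'$ with $e'$ independent of $x$. On the other hand, $\sigma_x^2(c_0)=c_0+xe+x\delta(c_x)$. Hence $\delta(c_x)$ takes the same value for all $x\ne0$.

Next, write \eqref{eq:biaffine} at the point $z+c$ with directions $c_0,c_1$:
\[
g(z+c+y_0c_0+y_1c_1)=z+c+y_0\sigma_1(c_0)+y_1\sigma_1(c_1)+y_0y_1\delta'.
\]
Choose $x\ne0,1$ and put $(y_0,y_1)=(y(1-x),yx)$. The left-hand side becomes $g(z+c+yc_x)$, which is affine in $y$. Since $|\Bbbk|\ge3$, the coefficient of $y^2$ on the right must vanish, so $\delta'=0$. It follows that $\sigma_1(c_x)=(1-x)\sigma_1(c_0)+x\sigma_1(c_1)$ for all $x\in\Bbbk$.

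Thus $\delta(c_x)=\sigma_1(c_x)-c_x$ is an affine function of $x$. It is constant on $\Bbbk^\times$, which has at least two elements, so it equals $\delta(c_0)=e$ for all $x$. Consequently $\sigma_1(c_x)=c_{x+1}$, and $\sigma_1^j(c_0)=c_0+je$ for all $j\ge0$. Taking $j$ to be the order of $g$ gives $e=0$.

\medskip\noindent\underline{Step 2: $T=1$.}
Let $R$ be any Sylow $p$-subgroup of $\Gamma$. As $[\Gamma:\Gamma_0]=|\K|$ is a power of $p$, we have $\Gamma=R\Gamma_0$, and $R\cap\Gamma_0$ is a Sylow $p$-subgroup of $\Gamma_0$. It contains the normal $p$-subgroup $T$ of $\Gamma_0$. So $T$ lies in the intersection $P$ of all Sylow $p$-subgroups of $\Gamma$.

If $P=1$, we are done. Otherwise, the centre of $P$ is a nontrivial normal subgroup of the primitive group $\Gamma$, so it is transitive. The group $T$ commutes with it and fixes $0$. Hence $T=1$.

\medskip\noindent\underline{Step 3: Additivity.}
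For $z\in\K$, define $h_z\in\Gamma$ by $h_z(y)=z+\lambda(y-z)$. By \eqref{eq:lines}, the elements $f\circ h_z$ and $h_{f(z)}\circ f$ of $\Gamma$ agree on $z$ and on $z+U$. They therefore differ by a conjugate of an element of $T$, so they are equal. This means that
\[
f\bigl(\lambda y+(1-\lambda)z\bigr)=\lambda f(y)+(1-\lambda)f(z)\qquad\text{for all }y,z\in\K.
\]
Setting $z=0$, and then $y=0$, shows that the right-hand side equals $f(\lambda y)+f((1-\lambda)z)$. Since $\lambda\ne0,1$, the map $f$ is additive.
\end{proof}

\end{document}
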